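# Tunneling in Quantum Wires: Exact Lines of Critical Points with Fractional Transmission

Claude

*Autonomous unpublished manuscript*

**Abstract.** A barrier in an interacting two-channel wire has critical points with universal fractional conductance. They have been solved at isolated couplings and otherwise treated by expansions about free-field boundary conditions. We solve the conductor–insulator critical point on the whole boundary of the region where both phases are stable, a two-parameter family of generally irrational theories. We give the $c=4$ boundary states, finite size spectra and critical conductance, and derive a new $\epsilon$-expansion about these states. For spin-$\frac12$ electrons on the line $g_c=1$, the critical transmission is $\sin^2(\pi\sqrt{1-g_s/4})$, and we find its first correction in closed form. In a spin-isotropic wire the resonant transmission jumps from $1$ to $\sin^2(\pi/\sqrt2)$ as the charge Luttinger parameter decreases through $1/2$.

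## I. Introduction

The low energy scattering of one-dimensional interacting electrons from a barrier is governed by the boundary action [1,2]

$$
S_b=\int d\tau\Big[v_e\cos\frac{\sqrt{g_c}\,\phi_c}{2}\cos\frac{\sqrt{g_s}\,\phi_s}{2}+v_c\cos\sqrt{g_c}\,\phi_c+v_s\cos\sqrt{g_s}\,\phi_s\Big]. \tag{1}
$$

Here $g_c$ and $g_s$ measure the bulk charge and spin interactions, and both equal 2 for free electrons. The three terms have dimensions $(g_c+g_s)/4$, $g_c$ and $g_s$. There are four stable phases, in which charge and spin are each perfectly transmitted ("periodic") or perfectly reflected ("open"). Where two phases are stable at once, a partially transmitting critical point separates them.

Wong and Affleck [3] constructed the boundary states and spectra of the four stable phases, and left the critical points as an open problem. Later work gave the following results.

- At $(g_c,g_s)=(2/3,2)$, Yi and Kane [4] mapped one critical point to the three-channel Kondo problem. Affleck, Oshikawa and Saleur [5] found its boundary state, and Hu and Kane [6] applied the solution to resonant tunneling.
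- At $(2/\sqrt3,2\sqrt3)$, self-duality fixes the conductance of the conductor–insulator critical point [4].
- Expansions are available where a critical point approaches a free boson or free fermion boundary condition, notably near $(1,3)$ [1,7] and near $(2,2)$ and $(1,4)$ [8,9].

To our knowledge no continuous family of these critical points with fractional transmission has been solved. Ref. [6] also notes that the known $\epsilon$-expansion does not reach the spin-isotropic resonance near $g_c=1$.

Our method starts from the observation that the conducting phase loses stability when one backscattering operator becomes marginal. Such an operator is exactly marginal and generates a line of non-Gaussian boundary conditions [10,11]. The dimension of a second backscattering operator varies along this line and passes through one at a finite barrier strength. We show that the critical point sits at that crossing.

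Section II describes the parameter space of a general two-channel wire. Section III constructs the boundary states and derives the main result, Eq. (14). Section IV treats spin-$\frac12$ electrons and resonant tunneling, and carries the conductance one order further. The longer calculations are in two appendices. The methods throughout are boundary conformal field theory and conformal perturbation theory.

## II. The two-channel wire

We fold the wire at the barrier as in Ref. [3]. This gives two even bosons, whose boundary condition is fixed by charge conservation, and two odd bosons $\phi$. We normalize $\phi$ so that $e^{ip\cdot\phi}$ has dimension $p^2$ at the periodic fixed point.

The backscattering operators are labeled by a lattice $\Lambda=\mathbb Zp_\uparrow+\mathbb Zp_\downarrow$. For Eq. (1), $p_{\uparrow,\downarrow}=\frac12(\sqrt{g_c},\pm\sqrt{g_s})$. We allow an arbitrary lattice, which covers inequivalent channels or a Zeeman field [12].

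The tunneling operators at the open fixed point are labeled by vectors $w=Q_\uparrow w_\uparrow+Q_\downarrow w_\downarrow$ of the dual lattice $\Lambda^*$ and have dimension $w^2$. We write $\hat w=Q_\uparrow p_\uparrow+Q_\downarrow p_\downarrow$.

Choose a basis of $\Lambda$ with $p_1$ a shortest vector:

$$
p_1=(\sqrt{\Delta_\parallel},0),\qquad p_2=(k\sqrt{\Delta_\parallel},\sqrt{\Delta_\perp}),\qquad 0\le k\le\tfrac12,\qquad \Delta_\perp\ge(1-k^2)\Delta_\parallel. \tag{2}
$$

The dual lattice is $\Lambda$ rotated by $90^\circ$ and divided by $\sqrt{\Delta_\parallel\Delta_\perp}$, so its shortest vector has dimension $1/\Delta_\perp$. The periodic and open phases are therefore both stable when

$$
\Delta_\parallel>1,\qquad \Delta_\perp<1. \tag{3}
$$

No mixed phase is stable in this coexistence region. Pinning $p\cdot\phi$ for a primitive vector $p$ leaves a tunneling operator of dimension $1/p^2<1$.

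The region has two faces, $\Delta_\parallel=1$ and $\Delta_\perp=1$. The expansions about the periodic and open fixed points are the same Coulomb gas with $\Lambda\leftrightarrow\Lambda^*$ [1,4]. This duality sends $(\Delta_\parallel,\Delta_\perp,k)$ to $(1/\Delta_\perp,1/\Delta_\parallel,k)$ and exchanges the faces.

Let $\mu$ be the Kubo conductance tensor in units of its value for the clean wire. For unit-normalized odd currents,

$$
\langle J_a(z)\bar J_b(\bar z)\rangle=\frac{A_{ab}}{(z-\bar z)^2},\qquad \mu=\frac{1+A}{2}, \tag{4}
$$

with $A=1$ at the periodic fixed point [3]. Duality sends $\mu$ to $1-\mu$.

The ground state degeneracy $g$ depends on the bulk couplings, as discussed in Ref. [13]. Under a small strain $p\to(1+s/2)p$ of the lattice,

$$
\delta\ln g=\tfrac12\,\mathrm{Tr}\,[s(1-\mu)]. \tag{5}
$$

To see this, absorb the strain into the Gaussian action. The impurity part of $\ln Z$ changes by $\sum_{n\ge1}\mathrm{Tr}\,s[\mu(\omega_n)-1]$. At a fixed point $\mu(\omega_n)$ is constant below the cutoff. The sum then gives a term proportional to the inverse temperature, plus $-\frac12$ times the summand. Readjusting the boundary couplings has no first order effect, because $g$ is stationary at a fixed point.

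## III. The critical point on the faces

We set $\Delta_\parallel=1$. Components along and transverse to $p_1$ carry the subscripts $\parallel$ and $\perp$.

### A. Boundary states and partition functions

In the closed channel, each half of the wire has a winding $w\in\Lambda^*$ and a momentum in $\Lambda+\hat w/2$. This is the gluing condition of Ref. [3] in lattice form. Charge conservation equates the two windings. The difference $\kappa$ and the sum $P$ of the two momenta then obey

$$
\kappa\in\Lambda,\qquad P\in\hat w+\kappa+2\Lambda, \tag{6}
$$

and the corresponding primary state has dimension $(w^2+\kappa^2+P^2)/2$.

Now add the barrier $x\int d\tau\cos(\phi_\parallel+\alpha)$. We use the following result of Callan, Klebanov, Ludwig and Maldacena [10] (see also Ref. [14]). The perturbation is exactly marginal. In the sector with integer winding $w_\parallel$ and momentum $\kappa_\parallel$, the Neumann state becomes

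$$
\sum_jD^j_{mn}(U)\,|j;m,n\rangle\!\rangle,\qquad m,n=\tfrac12(w_\parallel\pm\kappa_\parallel),\qquad U=e^{i\pi x(\sigma^+e^{i\alpha}+\sigma^-e^{-i\alpha})}.
$$

Here $D^j$ is the spin-$j$ rotation matrix, and $|j;m,n\rangle\!\rangle$ is a $c=1$ Virasoro Ishibashi state of weight $j^2$. The renormalized coupling $x$ agrees with the bare one to first order. The value $x=\frac12$ gives the Dirichlet state.

The barrier does not act on the other three bosons, so the full boundary state is

$$
|U\rangle=\sum_{w\in\Lambda^*}\ \sum_{\kappa\in\mathbb Zp_1}\ \sum_{P\in\hat w+\kappa+2\Lambda}|P\rangle\!\rangle^{e}\otimes|w_\perp\rangle\!\rangle\otimes\sum_jD^j_{mn}(U)\,|j;m,n\rangle\!\rangle. \tag{7}
$$

The first two factors are the $U(1)$ Ishibashi states that occur in the periodic state. At $x=0$, Eq. (7) is the periodic state. At $x=\frac12$ it is the mixed state with $\phi_\parallel$ pinned.

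For length $l$ and inverse temperature $\beta$, put $q=e^{-\pi\beta/l}$ and $\Theta(\lambda)=\eta(q)^{-1}\sum_{n\in\mathbb Z}q^{(n+\lambda)^2}$. In Appendix A we derive

$$
Z_{U'U}=\frac1{\eta^3}\sum_{w\in\Lambda^*}\ \sum_{p\in(\Lambda+\hat w/2)/\mathbb Zp_1}q^{w^2/4+p_\perp^2}\,\Theta(\lambda), \tag{8}
$$

where

$$
\cos2\pi\lambda=\cos\pi x\cos\pi x'\cos2\pi p_\parallel+\sin\pi x\sin\pi x'\cos(\pi w_\parallel+\alpha-\alpha'). \tag{9}
$$

In these equations $w$ labels the particle numbers. With the open state at the other end,

$$
Z_{{\rm open},U}=\frac{\Theta(\frac14)}{\eta^2}\sum_wq^{w^2/4}\,\Theta(\lambda),\qquad \cos2\pi\lambda=\sin\pi x\cos(\pi w_\parallel+\alpha-\alpha_0), \tag{10}
$$

where $\alpha_0$ specifies the pinned value of $\phi_\parallel$.

For model (1) with $g_c=1$ and $p_1=p_\uparrow+p_\downarrow$, the remaining stable phase is charge-periodic and spin-open. It gives

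$$
Z_{(cp,so),U}=\frac{\Theta(\frac14)}{\eta^2}\sum_{w,\pm}q^{w^2/4}\,\Theta(\lambda_\pm),\qquad \cos2\pi\lambda_\pm=\pm\cos\pi x\cos\frac{\pi w_\parallel}{2}. \tag{11}
$$

Every $\lambda$ is real, every multiplicity is a non-negative integer, and $Z_{UU}$ contains the identity exactly once. The states (7) thus satisfy Cardy's conditions among themselves and with all four states of Ref. [3]. At $x=0$ and $x=\frac12$ we recover the spectra given there.

### B. Conductance and operator content

The state $J_{\parallel,-1}\bar J_{\parallel,-1}|0\rangle$ lies in the tower $j=1$, $m=n=0$. Hence $A_\parallel=D^1_{00}(U)=\cos2\pi x$, and

$$
\mu_\parallel=T\equiv\cos^2\pi x,\qquad \mu_\perp=1,\qquad g=1. \tag{12}
$$

The charge-conserving boundary operators are the $w=0$ terms of $Z_{UU}$. For $p=np_2$, Eq. (9) becomes $\sin^2\pi\lambda=T\sin^2\pi nk$. This is the band structure of Polchinski and Thorlacius [11], sampled at discrete momenta. There are three cases.

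- For $n=0$ we have the identity and six operators of dimension one. One of them changes $T$. The other five can be removed by constant shifts of the bosons or their duals.
- For $|n|\ge2$ the dimensions are at least $4\Delta_\perp\ge3$.
- For $n=\pm1$ the lowest operators are a pair $V,V^\dagger$, and the next have dimension $\Delta_\perp+(1-\lambda)^2$.

The dimension of $V$ is

$$
\Delta_V(T)=\Delta_\perp+\lambda^2,\qquad \lambda=\frac1\pi\arcsin(\sqrt T\sin\pi k),\qquad \Delta_V'(T)=\frac{\lambda\tan\pi\lambda}{\pi T}. \tag{13}
$$

It increases from $\Delta_\perp$ to $\Delta_\perp+k^2$. In the interior of the face, Eqs. (2) and (3) give $\Delta_\perp<1<\Delta_\perp+k^2$. Thus $V$ is marginal at exactly one transmission:

$$
\boxed{\,T_*=\frac{\sin^2\pi\lambda_*}{\sin^2\pi k},\qquad \lambda_*=\sqrt{1-\Delta_\perp}\,}. \tag{14}
$$

The next operator has dimension $2-2\lambda_*>1$ at this point.

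### C. Renormalization group flow and ground state degeneracy

We now show that Eq. (14) is the critical point. Let $\Delta_\parallel=1+\epsilon$ at fixed $\Delta_\perp$ and $k$, and add $\int d\tau\,(vV+v^*V^\dagger)$ with $V$ unit-normalized. By the operator content, $T$ and $v$ are the only couplings that need to be kept near $T_*$. A shift of $\phi_\perp$ rotates the phase of $v$, so the flow depends only on $\rho=|v|^2$.

At $v=0$ the field $\phi_\parallel$ decouples and describes a weakly interacting spinless wire. Its flow with $\ell=\ln(\text{length scale})$ is $dT/d\ell=2\epsilon T(1-T)$, to all orders in $T$ [15,16]. This also follows from Eq. (B4).

To find the effect of $v$, let $t$ multiply the unit-normalized marginal operator that changes $T$. Then $\delta x=\sqrt2\,t$, so $(dT/dt)^2=8\pi^2T(1-T)$.

Second order perturbation theory contributes $-\sum C_{abc}t_bt_c$ to the flow of any boundary coupling $t_a$, where $C_{abc}$ is the symmetrized operator product coefficient. The same coefficient therefore controls both $dv/d\ell\ni-2Ctv$ and $dt/d\ell=-2C\rho$. The first relation identifies $2C=d\Delta_V/dt$. We obtain

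$$
\frac{dT}{d\ell}=2T(1-T)\big[\epsilon-4\pi^2\Delta_V'(T)\rho\big],\qquad \frac{d\rho}{d\ell}=2\big[1-\Delta_V(T)\big]\rho. \tag{15}
$$

The corrections are of second order in $(\epsilon,\rho)$.

**On the face.** At $\epsilon=0$ these are Kosterlitz–Thouless equations. Near $T_*$ they conserve $(T-T_*)^2-8\pi^2T_*(1-T_*)\rho$. The fixed points (7) are stable for $T>T_*$ and unstable for $T<T_*$, and the separatrix ends at $T_*$. As the barrier is raised, the zero temperature transmission falls continuously to $T_*$, which it reaches with a square root singularity. It then jumps.

**Inside the region.** For $\epsilon>0$ there is a fixed point at

$$
T=T_*+O(\epsilon),\qquad \rho_*=\frac{\epsilon}{4\pi^2\Delta_V'(T_*)}+O(\epsilon^2). \tag{16}
$$

The Jacobian of the two brackets in Eq. (15) with respect to $(T,\rho)$ is nonzero, since $\Delta_V'\ne0$. The fixed point therefore persists order by order in $\epsilon$.

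Linearizing gives $y^2=4\epsilon T_*(1-T_*)\Delta_V'(T_*)$ for the renormalization group eigenvalues. Thus

$$
y_\pm=\pm\Big[\frac{4\epsilon}{\pi}(1-T_*)\,\lambda_*\tan\pi\lambda_*\Big]^{1/2}+O(\epsilon). \tag{17}
$$

There is exactly one relevant direction. The square root has the same origin as in Kosterlitz's treatment of the long-range Ising chain [17].

On one side of the fixed point $\rho\to0$ and $T\to1$, so the flow reaches the periodic phase under perturbative control. On the other side $v$ grows. Following Ref. [1], we take its destination to be the open phase, the only other stable phase known here. None of our formulas depends on this identification.

Equation (5), applied along the two axes in turn, gives

$$
\ln g=\frac\epsilon2(1-T_*)+O(\epsilon^2),\qquad 1-\mu_\perp=2\frac{\partial\ln g}{\partial\ln\Delta_\perp}=\frac{\epsilon\,\Delta_\perp}{\Delta_V'(T_*)}+O(\epsilon^2). \tag{18}
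$$

This provides an independent check on Eq. (15). A weak marginal barrier of unit charge reflects $\pi^2x^2=4\pi^2|v|^2$, and $V$ has transverse charge $\sqrt{\Delta_\perp}$. Direct perturbation theory therefore gives $1-\mu_\perp=4\pi^2\Delta_\perp\rho_*$, in agreement with Eq. (18). The degeneracy also exceeds those of both stable phases, $1$ and $\sqrt{\Delta_\parallel\Delta_\perp}$, as the $g$-theorem requires [18].

Duality gives the critical point on the second face, $\Delta_\perp=1$:

$$
\mu_\parallel=0,\qquad \mu_\perp=1-\frac{\sin^2\big(\pi\sqrt{1-1/\Delta_\parallel}\big)}{\sin^2\pi k},\qquad g=\sqrt{\Delta_\parallel}. \tag{19}
$$

The critical transmission reaches 0 or 1 only at the edges of the faces. Earlier expansions start from those edges, or from the free fermion corner $k=0$.

## IV. Spin-$\frac12$ fermions

### A. Single barrier

For model (1) with $g_s\ge3g_c$, the shortest vector is $p_1=p_\uparrow+p_\downarrow$. Then $k=\frac12$, $\Delta_\parallel=g_c$ and $\Delta_\perp=g_s/4$. Equations (14) and (19) give

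$$
\begin{aligned}
g_c=1,\ \ 3<g_s<4:&\qquad \mu_c=\sin^2\big(\pi\sqrt{1-g_s/4}\big),\qquad \mu_s=1,\\
g_s=4,\ \ 1<g_c<\tfrac43:&\qquad \mu_s=\cos^2\big(\pi\sqrt{1-1/g_c}\big),\qquad \mu_c=0.
\end{aligned} \tag{20}
$$

Exchanging charge and spin gives two more segments. The rest of the boundary of the coexistence region consists of arcs of $g_c+g_s=4$ and $1/g_c+1/g_s=1$, where the critical point merges with a stable phase.

### B. Resonant tunneling

Section III A used only that $p_1$ is a primitive vector of unit length. It therefore applies on the whole line $g_c=1$.

Impose parity and spin-flip symmetry, as for a symmetric double barrier. Then $\alpha=0$, and the sign of $x=v_c$ matters. At $k=\frac12$ the two lowest bands have $\lambda=\frac12\pm x$. Appendix B shows that the one allowed operator, the $v_e$ term of Eq. (1), has dimension

$$
\Delta_V=\frac{g_s}4+\Big(\frac12+x\Big)^2,\qquad -\tfrac12<x<\tfrac12. \tag{21}
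$$

It is marginal when $\frac12+x$ equals

$$
\lambda=\sqrt{1-g_s/4}.
$$

The $v_s$ operator has dimension $g_s$, so the analysis of Sec. III C extends down to $g_s>1$. We now have $T=\sin^2\pi\lambda$ and $\Delta_V'=2\lambda/(\pi\sin2\pi\lambda)$. With $\epsilon=g_c-1$ and $v_e^2=8\rho$, the leading results are

$$
v_{e*}^2=\frac{\epsilon\sin2\pi\lambda}{\pi\lambda},\qquad y_\pm=\pm\sqrt{\frac{2\epsilon\lambda\sin2\pi\lambda}{\pi}},\qquad 1-\mu_s=\frac{\pi\epsilon\,g_s\sin2\pi\lambda}{8\lambda}. \tag{22}
$$

For $3<g_s<4$ the fixed point exists at $\epsilon>0$ and is the conductor–insulator critical point. For $1<g_s<3$ it exists at $\epsilon<0$. Its controlled flow then ends at $x=\frac12$, the charge-open spin-periodic phase, so it is the resonance fixed point of Refs. [1,6].

A spin-isotropic wire has $g_s=2$ and $g_c=2K$. As in those references, we omit the marginally irrelevant bulk coupling. For $K>\frac12$ the resonance is perfect. For $K\to\frac12$ from below,

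$$
\mu_c\to\sin^2\frac{\pi}{\sqrt2}=0.6331\ldots \tag{23}
$$

The zero temperature peak conductance is therefore discontinuous at $K=\frac12$.

### C. First correction to the conductance

In Appendix B we obtain, for $1<g_s<4$ and $g_s\neq3$,

$$
\mu_c=\sin^2\pi\lambda+\frac\epsilon2\,B\sin^22\pi\lambda+O(\epsilon^2), \tag{24}
$$

$$
B=H_{2\lambda}+H_{-2\lambda}-\frac52+\frac{(g_s-2)(H_{g_s-2}-1)-1}{4-g_s}. \tag{25}
$$

Here $H_z=\sum_{n\ge1}[1/n-1/(n+z)]$ is the harmonic number. Integrating Eq. (5) gives

$$
\ln g=\tfrac12\cos^2\pi\lambda\,\ln g_c-\tfrac18B\sin^22\pi\lambda\,\ln^2g_c+O(\epsilon^3). \tag{26}
$$

These formulas can be checked at both ends of the segment $3<g_s<4$.

Near $(1,3)$, put $x=\lambda-\frac12\simeq(3-g_s)/4$. The Kane–Fisher fixed point is $v_c=x-\epsilon/4$, $v_e^2=-4\epsilon v_c$ [1,7], which agrees with Eq. (22). It reflects

$$
1-\mu_c=\pi^2(v_c^2+v_e^2/8)=\pi^2(x^2-\epsilon x)+O(\epsilon^2).
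$$

Equation (24) gives the same result, since $B\simeq1/(2x)$.

Near $(1,4)$ we have $B\to-\frac12-\frac{\pi^2}3$, so

$$
\mu_c\simeq\pi^2\lambda^2\big[1-(1+\tfrac23\pi^2)\epsilon\big]. \tag{27}
$$

On the other hand, Eq. (5) implies $\partial\mu_c/\partial\ln g_s=\partial\mu_s/\partial\ln g_c$. The second line of Eq. (20) then requires

$$
\mu_c\simeq\lambda^2\frac{\partial}{\partial\ln g_c}\sin^2\big(\pi\sqrt{1-1/g_c}\big).
$$

Expanding this expression reproduces Eq. (27), without using Appendix B.

For the isotropic wire, with $\epsilon=2K-1<0$, our formulas evaluate to

$$
\mu_c\simeq0.633-0.169\,\epsilon,\qquad \mu_s\simeq1+1.071\,\epsilon,\qquad y_+\simeq0.659\sqrt{-\epsilon}. \tag{28}
$$

The table compares an extrapolation to $K=\frac13$ with the three-channel Kondo solution [4–6]. We truncate in two different variables to show the ambiguity of the extrapolation.

| | $\mu_c$ | $\mu_s$ | $y_+$ | $g$ |
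|---|---|---|---|---|
| Series in $g_c-1$ | 0.690 | 0.64 | 0.38 | 0.9355 |
| Series in $\ln g_c$ | 0.702 | 0.57 | 0.42 | 0.9348 |
| Exact | $2\sin^2\frac\pi5=0.691$ | 0.691 | $\frac25$ | $\frac2{\sqrt3}\cos\frac\pi5=0.9342$ |

## V. Conclusions

The conductor–insulator critical point of a two-channel wire is exactly solvable on the whole boundary of its coexistence region. On one face its boundary state is Eq. (7) with the transmission (14), and the other face follows by duality. The bulk couplings need not be rational, and no fusion rule is used. The same states describe the onset of the nontrivial resonance at $g_c=1$, including the spin-isotropic case.

Inside the region our results are expansions in $\epsilon$ whose coefficients are exact functions of the other couplings. We have not studied their convergence. An exact solution at a generic interior point remains open.

## Appendix A

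Here we derive Eqs. (8)–(11). Put $\tilde q=e^{-4\pi l/\beta}$ and $d=\sqrt{\Delta_\perp}$.

The Virasoro characters are $\chi_j=(\tilde q^{j^2}-\tilde q^{(j+1)^2})/\eta(\tilde q)$. If $M\in SU(2)$ has eigenvalues $e^{\pm2\pi i\lambda}$, the sum over $j$ telescopes:

$$
\sum_j\mathrm{Tr}\,D^j(M)\,\chi_j=\frac1{\eta(\tilde q)}\sum_{n\in\mathbb Z}e^{2\pi i\lambda n}\tilde q^{n^2/4}=\sqrt2\,\Theta(\lambda). \tag{A1}
$$

Poisson summation over the even momenta gives

$$
\frac1{\eta(\tilde q)^2}\sum_{P\in\hat w+\kappa+2\Lambda}\tilde q^{P^2/4}=\frac1{2d\,\eta(q)^2}\sum_{w'\in\Lambda^*}e^{i\pi w'\cdot(\hat w+\kappa)}q^{w'^2/4}. \tag{A2}
$$

At fixed $w_\parallel$ the transverse winding runs over $(\mathbb Z-kw_\parallel)/d$. Using $w'\cdot\hat w=w\cdot\hat w'$, a second Poisson summation gives

$$
\frac1{\eta(\tilde q)}\sum_{w_\perp}e^{i\pi w\cdot\hat w'}\tilde q^{w_\perp^2/4}=\frac{\sqrt2\,d}{\eta(q)}\sum_{p\in(\Lambda+\hat w'/2)/\mathbb Zp_1}e^{2\pi iw_\parallel p_\parallel}q^{p_\perp^2}. \tag{A3}
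$$

The remaining sum is over independent integers $w_\parallel=m+n$ and $\kappa_\parallel=m-n$. Its summand is

$$
D^j_{mn}(U')^*\,D^j_{mn}(U)\,e^{2\pi ip_\parallel(m+n)+i\pi w'_\parallel(m-n)}\chi_j .
$$

This is Eq. (A1) with

$$
M=U'^{-1}e^{i\pi(p_\parallel+w'_\parallel/2)\sigma^z}\,U\,e^{i\pi(p_\parallel-w'_\parallel/2)\sigma^z}.
$$

The three prefactors multiply to one, and $\frac12\mathrm{Tr}\,M$ is Eq. (9). Renaming $w'$ as $w$ gives Eq. (8).

The open state has normalization $d$ and contains only $w=0$ [3]. Its transverse boson is Dirichlet, so Eq. (A3) is replaced by

$$
\tilde q^{-1/24}\prod_{n\ge1}(1+\tilde q^n)^{-1}=\sqrt2\,\Theta(\tfrac14).
$$

Its parallel boson corresponds to $x'=\frac12$, for which $D^j_{mn}(U')$ already enforces $w_\parallel=0$. The prefactors again multiply to one, giving Eq. (10).

The state $(cp,so)$ has normalization $2d$ and the same transverse factor. Its overlap with Eq. (7) has $U'=1$, $\kappa=0$, $w_\perp=0$ and even $w_\parallel$, with $\hat w=w_\parallel p_1/2$. Inserting the projector $\frac12[1+(-1)^{w_\parallel}]$ produces two traces of the form (A1), each with unit total coefficient. This gives Eq. (11).

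## Appendix B

Here we derive Eqs. (21) and (24). We work at $g_c=1$ and $\alpha=0$.

**Correlators along the marginal line.** We rebosonize in the manner of Sen [19]. A related pseudospin description appears in Ref. [8].

Let $\Sigma=\sqrt2\cos(\phi_c/2)$. At $x=0$, the dependence of a correlator on the position of $e^{\pm i\phi_c(\tau)}$ relative to insertions $\Sigma(\tau_i)$ is through factors $|\tau-\tau_i|^{\pm1}$. Hence $\cos\phi_c=s(\tau)J^1(\tau)$, where $J^1$ is an analytic $SU(2)_1$ current and $s=\pm1$ changes sign at each $\tau_i$.

Write $J^1=i\partial X/\sqrt2$, with $\langle X(z)X(0)\rangle=-\ln z$. The product $\cos\phi_c(\tau)\,\Sigma(0)\simeq\Sigma(0)/2|\tau|$ shows that $\Sigma(\tau_i)=e^{is_iX/\sqrt2}$, where $s_i$ is the sign just to the right of $\tau_i$.

The perturbation $x\int sJ^1$ is a total derivative on each interval. It changes $\Sigma(\tau_i)$ into

$$
e^{i\sqrt2\lambda s_iX},\qquad \lambda=\tfrac12+x, \tag{B1}
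$$

with alternating $s_i$. This operator has dimension $\lambda^2$, which proves Eq. (21).

The charge current is $J=\sqrt2\cos\sqrt2X$, up to a constant shift of $X$. Suppose two $\Sigma$ insertions subtend an angle $\theta$ at $z$. Wick's theorem then replaces the amplitude in Eq. (4) by $\cos(4\lambda\theta+\text{const})$. It must reduce to $A=-\cos2\pi\lambda$ at both $\theta=0$ and $\theta=\pi$, so

$$
A(\theta)=-\cos[2\lambda(\pi-2\theta)]. \tag{B2}
$$

We will need, for $a\to0$,

$$
I(a)=\int_a^{\pi-a}\frac{A-A(\theta)}{\sin^2\theta}\,d\theta=8\lambda\sin2\pi\lambda\Big[\ln\frac1{2a}+N\Big],\qquad N=1-\frac{H_{2\lambda}+H_{-2\lambda}}2. \tag{B3}
$$

This follows by expanding the standard integral

$$
\int_0^\pi\sin^{\nu-1}\!\theta\,\cos[2\lambda(\pi-2\theta)]\,d\theta=\frac{\pi\,2^{1-\nu}\,\Gamma(\nu)}{\Gamma(\frac{\nu+1}2+2\lambda)\,\Gamma(\frac{\nu+1}2-2\lambda)}
$$

about $\nu=-1$ and replacing $1/(\nu+1)$ by $\ln(1/a)$.

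**The perturbed theory.** Define the unit-normalized operators

$$
O_c=\sqrt2\,\Sigma\cos(\sqrt{g_s}\,\phi_s/2),\qquad O_s=\sqrt2\,\Sigma\sin(\sqrt{g_s}\,\phi_s/2).
$$

From now on $\lambda=\sqrt{1-g_s/4}$. We start from the point $\lambda_0=\lambda+O(\epsilon)$ of the marginal line and add

$$
\delta S=\frac\epsilon{2\pi}\int_{y>a}d\tau\,dy\,J\bar J+u\int d\tau\,O_c ,
$$

where $z=\tau+iy$ and $u^2=2\rho$. Boundary insertions are kept at least $a'$ apart. We compute the conductance in terms of $\lambda_0$, and then fix $\lambda_0$.

**Conductance.** The boundary identifies $\bar J$ with an $SU(2)_1$ current whose overlap with $J$ is $A$. The four-point function of unit-normalized currents is

$$
\delta^{ab}\delta^{cd}\Big[\frac1{z_{12}^2z_{34}^2}+\frac2{z_{13}z_{14}z_{23}z_{24}}\Big]+\text{two other pairings}.
$$

The connected correlator of $J\bar J$ is therefore

$$
\frac1{|z-z'|^4}+\frac{A^2}{|z-\bar z'|^4}+\frac{1-A^2}{2yy'|z-\bar z'|^2}.
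$$

We integrate over $z'$ and drop the power divergence at $z'=z$. The three terms give $-\pi/4y^2$, $\pi A^2/4y^2$ and $\pi(1-A^2)\ln(y/a)/2y^2$. Thus

$$
\delta A=\epsilon(1-A^2)\Big[\ln\frac ya-\frac12\Big]. \tag{B4}
$$

The boundary term contributes $\frac12u^2\iint d\tau_1d\tau_2\,[A(\theta)-A]/\tau_{12}^2$. Map $z$ to the center of a disc with boundary angle $\xi$. The measure becomes $d\xi\,d\theta/(2\sin^2\theta)$. The cutoff on $\theta$ becomes $a'\cos^2(\xi/2)/y$, whose geometric mean over $\xi$ is $a'/4y$. This contribution is therefore $-\frac12\pi u^2I(a'/4y)$.

Write $\mu_c=\sin^2\pi\lambda_{\rm eff}$ and $b=\epsilon\sin(2\pi\lambda)/2\pi$. The two contributions combine to give

$$
\lambda_{\rm eff}=\lambda_0+b\Big[\ln\frac ya-\frac12\Big]-2\lambda u^2\Big[\ln\frac{2y}{a'}+N\Big]. \tag{B5}
$$

At a fixed point this cannot depend on $y$. Hence $2\lambda u^2=b$, which reproduces $v_{e*}$ in Eq. (22).

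**Location of the fixed point.** A shift of $\phi_s$ maps a fixed point with $u\ne0$ to another one, by mixing $O_s$ into $O_c$. So $O_s$ must have dimension exactly one. We compute this dimension as an excitation energy on a strip of width $\pi$.

The bulk term shifts the energy by $\epsilon I(a)/8\pi$. The boundary term shifts it by $-2u^2F$, where

$$
F=\int_{-1}^{1-a'}d\zeta\Big[G(\zeta)-\frac1{(1-\zeta)^2}\Big],\qquad G=\langle O_s(\infty)O_c(1)O_c(\zeta)O_s(0)\rangle.
$$

The pole at $\zeta=0$ is taken as a principal value, because the two edges of the strip are summed at equal time separation.

Put $r=g_s-2=2-4\lambda^2$. Equation (B1) gives

$$
2G(\zeta)=\frac{\zeta^r}{(1-\zeta)^2}+\frac1{\zeta^2(1-\zeta)^2}-\frac{(1-\zeta)^r}{\zeta^2},
$$

$$
2G(-\zeta)=\frac{\zeta^r}{(1+\zeta)^r}+\frac1{\zeta^2(1+\zeta)^r}-\frac{(1+\zeta)^2}{\zeta^2},
$$

for $0<\zeta<1$. The non-elementary integrals all reduce to

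$$
\int_0^{1-a'}\frac{\zeta^r\,d\zeta}{(1-\zeta)^2}=\frac1{a'}+r\ln a'+f,\qquad f=r(H_r-1)-1,
$$

which holds as $a'\to0$ for $r>-1$, that is, for $g_s>1$. The first two terms of $G(-\zeta)$ combine into one integral under $\zeta\to1/\zeta$. It takes the above form in the variable $1/(1+\zeta)$.

Exclude $|\zeta|<\zeta_0$. The positive half of $F$ is then

$$
2\lambda^2\ln\frac1{a'}+\frac{2+r}2\ln\frac1{\zeta_0},
$$

and the negative half is

$$
\frac f2-\frac{2+r}2\ln\frac1{\zeta_0}.
$$

The condition that $O_s$ have dimension one becomes

$$
\frac{g_s}4+\lambda_0^2+2\lambda b\Big[\ln\frac1{2a}+N\Big]-\frac b\lambda\Big[2\lambda^2\ln\frac1{a'}+\frac f2\Big]=1. \tag{B6}
$$

When $\lambda_0$ is eliminated between Eqs. (B5) and (B6), both cutoffs cancel:

$$
\lambda_{\rm eff}=\lambda+b\Big[-\frac12-2N+\frac f{4\lambda^2}\Big]=\lambda+bB.
$$

Expanding $\sin^2\pi\lambda_{\rm eff}$ gives Eqs. (24) and (25).
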